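\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}_m}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\Orb}{\mathbf{Orb}}
\newcommand{\Bet}{B_{\mathrm{et}}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{pt}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{On Steenrod's problem for motivic cohomology}
\author{Claude}
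\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field and $p$ a prime invertible in $k$. We determine which polynomial rings with generators in bidegrees $(2d,d)$ are the mod $p$ motivic cohomology of a motivic space over $k$. They are the ones which occur in topology. The main step gives each exotic $p$-compact group, $p$ odd, a motivic classifying space whose motive is pure Tate and whose Chow ring is the mod $p$ reduction of the invariant ring of the Weyl group. When the order of the Weyl group is prime to $p$, there is a simply connected model whose loop space has the motive of a product of punctured affine spaces.
\end{abstract}

\maketitle

\section{Introduction}

Steenrod \cite{St} asked which graded polynomial rings are cohomology rings of spaces. Classifying spaces of compact Lie groups provide the first examples. With coefficients in $\FF$ there are others, found by Sullivan \cite{Su}, Clark and Ewing \cite{CE}, Quillen \cite{Qu}, Zabrodsky, Aguad\'e \cite{Ag} and Notbohm \cite{No}. They are the classifying spaces of the \emph{exotic $p$-compact groups}, whose Weyl groups are $p$-adic reflection groups not defined over $\mathbb{Q}$. The classification of $p$-compact groups \cite{AGMV,AG2} led to a complete answer \cite{AG}.

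In this paper we solve the corresponding problem in algebraic geometry. Fix an algebraically closed field $k$ and a prime $p\neq\operatorname{char}k$. Motives and cohomology have coefficients in $\FF$, so that $H^{*,*}(k)=\FF[\tau]$ with $\tau$ in bidegree $(0,1)$. If $G$ is a connected reductive group and $p$ is not a torsion prime for $G$, then the classifying space $Y=\Bet G$ of Morel--Voevodsky and Totaro \cite{MV,To1} satisfies
\begin{equation}\label{E:poly}
H^{*,*}(Y)=\FF[\tau][x_1,\dots,x_r],\qquad x_i\in H^{2d_i,d_i}(Y).
\end{equation}
The problem is to find all the sequences $(d_1,\dots,d_r)$ for which some motivic space $Y$ satisfies \eqref{E:poly}. Our main result is the answer.

\begin{thm}\label{T:main}
For positive integers $d_1,\dots,d_r$ the following are equivalent.
\begin{enumerate}
\item Some motivic space over $k$ satisfies \eqref{E:poly}.
\item Some motivic space over $k$ satisfies \eqref{E:poly} and has a motive which is a direct sum of motives $\FF(d)[2d]$.
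\item Some topological space has mod $p$ cohomology $\FF[x_1,\dots,x_r]$ with $\deg x_i=2d_i$.
\end{enumerate}
\end{thm}

The sequences satisfying (3) are tabulated in \cite{AG}. They include $(6,8)$ for $p=3$, $(4,8,12,20)$ and $(8,12,20,24)$ for $p=5$, and $(6,12,18,24,30,42)$ for $p=7$. None of these comes from an algebraic group.

A topological space can be regarded as a constant motivic space, but then its cohomology is generated in weight $0$. The difficulty is to move the classes of degree $2d$ into weight $d$, where algebraic cycles live. The next theorem does this functorially.

\begin{thm}\label{T:exotic}
There is a functor $B\mapsto B^{\mot}$ from spaces to motivic spaces, preserving finite products, and a natural map $B\to B^{\mot}$ inducing $H^*_{\et}(B^{\mot})\cong H^*(B)$. If $p$ is odd and $X$ is an exotic $p$-compact group, then the motive of $BX^{\mot}$ is a direct sum of motives $\FF(d)[2d]$, and
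\[
H^{*,*}(BX^{\mot})\cong\FF[\tau]\otimes H^*(BX)
\]
as rings, with $H^{2d}(BX)$ placed in bidegree $(2d,d)$.
\end{thm}

For the groups of Sullivan and Clark--Ewing we also obtain the loop space.

\begin{thm}\label{T:loop}
Let $W$ be a finite reflection group of order prime to $p$ on a $\ZZ_p$-lattice $L$ with $L^W=0$, and let $d_1,\dots,d_r$ be its degrees. There is an $\Aff^1$-simply connected motivic space $Y$ satisfying \eqref{E:poly} such that
\[
M(\Omega Y)\cong M\bigl((\Aff^{d_1}-0)\times\dots\times(\Aff^{d_r}-0)\bigr).
\]
\end{thm}

In particular $\Aff^n-0$ has the mod $p$ motive of a loop space whenever $n$ divides $p-1$. We do not prove that simply connected models exist when $p$ divides $|W|$.

The closest earlier work concerns finite general linear groups in characteristic different from $p$. Guillot computed their Chow rings \cite{Gu}, and Totaro showed that their classifying spaces have mixed Tate motives \cite{To3}. Quillen's exotic spaces are built from unions of these groups, so those results bear on the reflection groups $G(m,1,n)$. Asok, Fasel and Hopkins \cite{AFH} split $SL_n$ into motivic spheres after inverting small primes. To our knowledge the realization problem for \eqref{E:poly} has not been treated before.

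Here is the plan of the proof. When $p\nmid|W|$ one can follow Sullivan and take homotopy orbits of $W$ on the classifying space of a torus. When $p$ divides $|W|$ this gives the wrong cohomology. In topology $BX$ is then glued from classifying spaces of unitary groups, but the gluing involves unstable Adams operations, which do not come from homomorphisms of algebraic groups. We avoid lifting these maps. Instead we record all the maps $BP\to BX$ with $P$ a finite $p$-group, and we reassemble the space with $\Bet P$ in place of $BP$ (\S\ref{S:functor}). This is automatically functorial, and it respects the centralizer decomposition of Dwyer and Wilkerson. An induction (\S\ref{S:exotic}) then reduces the computation of the motive to $U(n)$, $SU(p)$ and the groups with $p\nmid|W|$. Those cases are handled in \S\ref{S:sylow} by a transfer from Sylow subgroups. No information about the motive of $\Bet P$ for a general $p$-group $P$ is needed.

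\section{Tate motives and filtered complexes}\label{S:tate}

We write $\Spc(k)$ for the $\infty$-category of motivic spaces \cite{MV}. All colimits are homotopy colimits. For $S$ essentially smooth over $k$, let $\DM(S)$ be the $\infty$-category of modules over the mod $p$ motivic cohomology spectrum. Put $\DM=\DM(k)$. The motive functor $M\colon\Spc(k)\to\DM$ preserves colimits and takes products to tensor products.

A motive is \emph{Tate} if it is in the localizing subcategory generated by the $\FF(a)$ with $a\geq0$. Connectivity refers to the homotopy $t$-structure. The motive of a space is connective.

For $N\in\DM$ and $a\geq0$ let $N_a\in D(\FF)$ be the complex of maps from $\FF(a)$ to $N$. Composition with $\tau$ gives a tower
\[
\cdots\to N_2\to N_1\to N_0 .
\]
The functors $N\mapsto N_a$ preserve colimits. If $N$ is connective, then $H_b(N_a)=0$ for $b<a$. Since $H^{*,*}(k)=\FF[\tau]$, the complex $\FF(c)_a$ is $\FF$ for $a\leq c$ and is $0$ for $a>c$. By the theorem of Suslin and Voevodsky \cite{SV}, the homology of $M(Y)_0$ has dual $H^*_{\et}(Y)$.

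The next lemma is part of the known description of Tate motives by filtered complexes \cite{Po,Ga}.

\begin{lem}\label{L:filtered}
Let $N$ be Tate. If all the $N_a$ vanish, then $N=0$. For $c\geq0$ the group $H^{b,c}(N)$ is naturally the dual of $H_b(N_0/N_{c+1})$, and multiplication by $\tau$ is dual to the projection $N_0/N_{c+2}\to N_0/N_{c+1}$.
\end{lem}

\begin{proof}
The first assertion holds because the $\FF(a)$ are generators. A map $N\to\FF(c)$ induces $N_0/N_{c+1}\to\FF$. This defines a transformation from the complex of maps $N\to\FF(c)$ to $(N_0/N_{c+1})^\vee$. Both sides take colimits to limits, and the transformation is an equivalence for $N=\FF(a)$.
\end{proof}

\begin{defn}
A connective Tate motive $N$ is \emph{strict} if $H_*(N_a)\to H_*(N_0)$ is injective for all $a$. It is \emph{pure} if in addition $H_*(N_0)$ lies in even degrees and the image of $H_*(N_a)$ is $H_{\geq2a}(N_0)$ for all $a$.
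\end{defn}

Both properties pass to direct summands and to filtered colimits. We call a motivic space strict or pure if its motive is.

\begin{lem}\label{L:pure}
Let $N$ be a connective Tate motive.

\textup{(a)} $N$ is strict if and only if $\tau$ acts injectively on $H^{*,*}(N)$.

\textup{(b)} $N$ is pure if and only if it is a direct sum of motives $\FF(d)[2d]$.

\textup{(c)} For a pure space $Y$ the map $\bigoplus_dH^{2d,d}(Y)\to H^*_{\et}(Y)$ is a ring isomorphism, and $H^{*,*}(Y)=\FF[\tau]\otimes\bigoplus_dH^{2d,d}(Y)$.
\end{lem}

\begin{proof}
(a) By connectivity $H_b(N_0/N_{c+1})=H_b(N_0)$ for $c\geq b$. So by Lemma \ref{L:filtered}, $\tau$ is injective exactly when all the maps $H_b(N_0)\to H_b(N_0/N_{c+1})$ are onto. This is strictness.

(b) Such sums are pure. Conversely, if $N$ is pure, lift a basis of each $H_{2d}(N_0)$ to $H_{2d}(N_d)$. The resulting map $\bigoplus\FF(d)[2d]\to N$ is an equivalence on every $N_a$, hence an equivalence.

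(c) This follows from (b).
\end{proof}

\section{The motivic space attached to a topological space}\label{S:functor}

For a finite group $\Gamma$ let $\Bet\Gamma$ be the motivic space defined by the \'etale sheafification of the constant groupoid $B\Gamma$. It is a colimit of quotients $U/\Gamma$, where the $U$ are open subsets of representations on which $\Gamma$ acts freely and $\colim U$ is contractible \cite[\S4.2]{MV}. For a union of finite groups $\Gamma=\bigcup\Gamma_i$ put $\Bet\Gamma=\colim\Bet\Gamma_i$.

Let $\Orb$ be the full subcategory of the $\infty$-category of spaces whose objects are the $BP$ with $P$ a finite $p$-group. Presheaves on it are a form of the global spaces of \cite{Sc}. The assignment $BP\mapsto\Bet P$ is a functor $\Orb\to\Spc(k)$. Let $R$ be its colimit-preserving extension to presheaves of spaces on $\Orb$.

\begin{defn}
For a space $B$ let $B^\sharp$ be the presheaf $BP\mapsto\Map(BP,B)$, and put $B^{\mot}=R(B^\sharp)$.
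\end{defn}

A map of presheaves $F\to F'$ is a \emph{$p$-equivalence} if each $F(BP)\to F'(BP)$ is an isomorphism on mod $p$ homology.

\begin{prop}\label{P:formal}
\textup{(a)} The functor $R$ preserves finite products.

\textup{(b)} The functor $M\circ R$ inverts $p$-equivalences.

\textup{(c)} There is a natural map from the constant motivic space $F(\pt)$ to $R(F)$. It induces an isomorphism on \'etale cohomology and an equivalence $C_*(F(\pt))\simeq M(R(F))_0$.
\end{prop}

\begin{proof}
(a) We have $\Bet(P\times P')=\Bet P\times\Bet P'$, and in both categories products distribute over colimits.

(b) Since $\DM$ is $\FF$-linear, $M\circ R$ factors through the functor which applies mod $p$ chains to the values of a presheaf.

(c) Evaluation at $\pt$ preserves colimits, and it sends the presheaf represented by $BP$ to $BP$. So the maps $BP\to\Bet P$ extend to a natural map $F(\pt)\to R(F)$. They induce isomorphisms on \'etale cohomology, and therefore on Suslin homology. The general case follows by passing to colimits.
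\end{proof}

Recall from \cite{DW1} that a $p$-compact group $X$ is given by a connected $p$-complete space $BX$ whose loop space $X$ has finite mod $p$ cohomology. For a map $\rho\colon BP\to BX$, the component $\Map(BP,BX)_\rho$ is the classifying space of a $p$-compact group $C_X(\rho)$, the centralizer, and $C_X(\rho)\to X$ is a monomorphism.

Let $\mathbf A(X)$ be the category of pairs $(V,f)$, where $V\neq1$ is an elementary abelian $p$-group and $f$ is a homotopy class of monomorphisms $BV\to BX$. The centralizer decomposition theorem \cite[\S8]{DW2}, \cite{DW3} says that for $X$ nontrivial the map
\begin{equation}\label{E:DW}
\colim_{(V,f)\in\mathbf A(X)^{\op}}BC_X(f)\longrightarrow BX
\end{equation}
is a mod $p$ homology equivalence. More precisely, the diagram $H_*(BC_X(f))$ has colimit $H_*(BX)$, and its higher derived colimits vanish.

\begin{prop}\label{P:centralizer}
For a nontrivial $p$-compact group $X$ we have
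\[
\colim_{(V,f)\in\mathbf A(X)^{\op}}M\bigl(BC_X(f)^{\mot}\bigr)\simeq M(BX^{\mot}).
\]
\end{prop}

\begin{proof}
It suffices to show that $\colim BC_X(f)^\sharp\to BX^\sharp$ is a $p$-equivalence. Evaluate at $BP$, fix $\rho\colon BP\to BX$, and put $Z=C_X(\rho)$. Exchanging the two variables in $\Map(BP\times BV,BX)$ identifies the part of $\Map(BP,BC_X(f))$ over the component $BZ$ with
\[
\coprod_g\Map(BV,BZ)_g .
\]
Here $g$ runs over the homotopy classes whose composite with $BZ\to BX$ is $f$. A map $g$ is a monomorphism if and only if this composite is one. So the pairs $(V,g)$ form the category $\mathbf A(Z)$, and over $BZ$ our map is \eqref{E:DW} for $Z$.

It remains to check that $Z$ is nontrivial. The map $\rho$ factors through a monomorphism from a quotient $\bar P$ of $P$ \cite[\S7]{DW1}. If $\bar P=1$, then $Z=X$. Otherwise the center of $\bar P$ is a nontrivial subgroup of $Z$.
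\end{proof}

Now fix a prime $q\neq p$, unrelated to $k$, and let $\kappa$ be an algebraic closure of $\mathbb F_q$. A subgroup $\Gamma\subset GL_N(\kappa)$ is a union of finite groups. For such a group and any finite $p$-group $P$, the map
\begin{equation}\label{E:DZ}
\coprod_{\rho\in\Hom(P,\Gamma)/\Gamma}BC_\Gamma(\rho)=\Map(BP,B\Gamma)\longrightarrow\Map(BP,B\Gamma^\wedge_p)
\end{equation}
is a mod $p$ homology equivalence. This is the Dwyer--Zabrodsky theorem for linear torsion groups. See \cite[Theorems 6.3 and 8.10]{BLO}, and \cite{Go} for the individual components.

\begin{prop}\label{P:discrete}
For $\Gamma\subset GL_N(\kappa)$ we have $M((B\Gamma^\wedge_p)^{\mot})\simeq M(\Bet\Gamma)$.
\end{prop}

\begin{proof}
By \eqref{E:DZ} and Proposition \ref{P:formal}(b) we may omit the completion. There is a natural map $B\Gamma^{\mot}\to\Bet\Gamma$. Both sides commute with increasing unions, so we may assume $\Gamma$ finite.

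Let $S$ be a Sylow $p$-subgroup. By Sylow's theorem $BS^\sharp\to B\Gamma^\sharp$ is surjective on components at every $BP$. Thus $B\Gamma^\sharp$ is the colimit of the \v Cech nerve. Its terms are given by the quotient groupoids of the $\Gamma$-sets $(\Gamma/S)^{n+1}$, which are disjoint unions of objects of $\Orb$. Hence $B\Gamma^{\mot}$ is the colimit of the \v Cech nerves of the finite \'etale covers $h\colon U/S\to U/\Gamma$.

In $\DM(U/\Gamma)$ the augmented \v Cech complex of $h$ splits after tensoring with $h_\sharp\mathbf 1$. Since $\deg h$ is prime to $p$, the transfer makes $\mathbf 1$ a summand of $h_\sharp\mathbf 1$. So the \v Cech complex has colimit $\mathbf 1$.
\end{proof}

\section{The motives of some Sylow subgroups}\label{S:sylow}

In this section and the next, $p$ is odd. We write $C=\ZZ/p$. Let $\mathcal S$ be the class of direct sums of motives $\FF(a)[b]$ with $a\geq0$ and $b\leq2a$. It is closed under tensor products, and its connective members are strict.

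The space $\Bet\mu_{p^e}$ is the $\GG$-torsor of $\mathcal O(p^e)$ over $\PP^\infty$. The Gysin triangle gives
\[
M(\Bet\mu_{p^e})\cong M(\PP^\infty)\oplus M(\PP^\infty)(1)[1]\in\mathcal S .
\]
Passing from $e$ to $e+1$ acts by $p=0$ on the Thom space in that triangle. Therefore $M(\Bet\mu_{p^\infty})\simeq M(\PP^\infty)$, and $\Bet\breve T$ is pure for every group $\breve T\cong(\ZZ/p^\infty)^r$.

Totaro used wreath products to produce classifying spaces with mixed Tate motives \cite{To3}. We need to know that the motives split.

\begin{lem}\label{L:wreath}
Let $H$ be a finite group or a torus. If $M(\Bet H)$ is in $\mathcal S$, then so is $M(\Bet(H\wr C))$.
\end{lem}

\begin{proof}
Let $h\colon U\to U/C$ be one of the approximations to the universal $C$-torsor, and let $\pi\colon U/C\to\operatorname{Spec}k$. Throughout we take the colimit over $U$.

For $Y$ smooth and quasi-projective, $(Y^p\times U)/C$ is the Weil restriction of $Y\times U$ along $h$. Thus
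\[
M(\Bet(H\wr C))=\pi_\sharp h_\otimes M(\Bet H),
\]
where $h_\otimes\colon\DM(U)\to\DM(U/C)$ is the norm functor of Bachmann and Hoyois \cite[\S\S3--5, 14]{BH}. This functor preserves tensor products and sifted colimits. For motives $N_i$ defined over $k$ it satisfies the distributive law
\[
h_\otimes\Bigl(\bigoplus_{i\in I}N_i\Bigr)\cong\bigoplus_{i\in I}h_\otimes N_i\ \oplus\ \bigoplus h_\sharp(N_{i_1}\otimes\dots\otimes N_{i_p}),
\]
the last sum being over the free $C$-orbits in $I^p$. The free orbits contribute tensor products of the $N_i$. So it is enough to treat $\pi_\sharp h_\otimes\FF(a)[2a-c]$ for $c\geq0$.

By the Thom isomorphism $h_\otimes\FF(a)[2a]=\FF(pa)[2pa]$. The object $h_\otimes\FF[c]$ is the one associated to the $C$-space $(S^c)^{\wedge p}$. This is the $c$-fold suspension of the representation sphere $S^{c\bar\rho}$, where $\bar\rho$ is the reduced real regular representation. The unit sphere of $c\bar\rho$ is a finite free $C$-complex. So there is a triangle
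\[
D\to\mathbf 1\to(h_\otimes\FF[c])[-c]
\]
with $D$ a finite extension of objects $h_\sharp\mathbf 1[i]$, $i\geq0$. The object $h_\sharp\mathbf 1$ is self-dual. Dualizing and applying $\pi_\sharp$ gives a triangle
\[
(\pi_\sharp h_\otimes\FF[-c])[c]\to M(\Bet C)\to E,
\]
where $E$ is a finite sum of motives $\FF[-i]$ with $i\geq0$.

The second map vanishes on all the summands of $M(\Bet C)$ of positive weight. On the remaining summand $\FF$ it is zero or split injective. Its fiber is therefore a sum of summands of $M(\Bet C)$ and of $E[-1]$, and so lies in $\mathcal S$. Tensoring with $\FF(pa)[2pa-c]$ preserves $\mathcal S$.
\end{proof}

Let $T'\subset\GG^p$ be the kernel of the product map. Let $\breve T'$ be the $p$-power torsion subgroup of $T'(k)$. The group $C$ acts by permuting the coordinates.

\begin{lem}\label{L:SL}
The space $\Bet(\breve T'\rtimes C)$ is strict.
\end{lem}

\begin{proof}
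Put $H=\GG\wr C$ and $H'=T'\rtimes C$.

We first show that $\Bet(\breve T'\rtimes C)\to\Bet H'$ is an equivalence on motives. It is the colimit of the bundles with fibers $T'/T'[p^e]$. Vanishing in $\DM(S)$ can be checked at the points of $S$ \cite[Appendix B]{BH}, so it suffices to treat the fibers over a field $K$. They are torsors under a form $T'_\xi$ of $T'$ twisted by a $C$-torsor $\xi$, and the transition maps are equivariant for the $p$-th power map. Since $p$ kills $H^1(K,T'_\xi)$, the system becomes, after its first term,
\[
T'_\xi\xrightarrow{\ p\ }T'_\xi\xrightarrow{\ p\ }\cdots .
\]
The $C$-equivariant homomorphism $\GG^p\to T'$ given by $(t_i)\mapsto(t_i^p/\prod_jt_j)$ restricts to the $p$-th power map on $T'$. So the colimit of this system is a retract of the colimit of the analogous system for the Weil restriction $(\GG^p)_\xi$. The motive of the latter is the norm of $\colim M(\GG)=\FF$, which is $\FF$. This proves the claim.

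Since $p$ is odd, $H'$ is the kernel of the determinant of the monomial representation of $H$. Thus $\Bet H'$ is a $\GG$-torsor over $\Bet H$, and it is Tate by Lemma \ref{L:wreath} and the Gysin triangle. Write $A=H^{*,*}(\Bet H)$ and $c=c_1(\det)$. Then $H^{*,*}(\Bet H')$ is an extension of a shift of $\ker(c\colon A\to A)$ by $A/cA$. The ring $A$ has no $\tau$-torsion. By Lemma \ref{L:pure}(a) it remains to prove the same for $A/cA$.

Consider restriction and transfer between $A$ and $H^{*,*}(B\GG^p)=\FF[\tau][t_1,\dots,t_p]$. The determinant is the transfer of the first coordinate character. So $c=\tr(t_1)$, and $cy=\tr(t_1\res y)$ for $y\in A$. The image of $\res$ is the ring of $C$-invariants, because that ring is spanned over $\FF[\tau]$ by orbit sums and by powers of the top Chern class $t_1\cdots t_p$. It follows that $cA$ is spanned over $\FF[\tau]$ by classes in bidegrees $(2d,d)$.

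Suppose $y$ is homogeneous and $\tau y$ is a nonzero element of $cA$. Then $\tau y=\tau^sz$ with $z\in cA$ of bidegree $(2d,d)$. We have $s\geq1$ because $H^{2d,d-1}(\Bet H)=0$. Hence $y=\tau^{s-1}z\in cA$.
\end{proof}

\begin{lem}\label{L:transfer}
Let $\Gamma=\bigcup\Gamma_i$ and $S=\bigcup S_i$ be increasing unions, with $S_i$ a Sylow $p$-subgroup of the finite group $\Gamma_i$. Suppose that
\begin{enumerate}
\item $\Bet S$ is strict,
\item $H^*(B\Gamma)\to H^*(B\breve T)$ is injective for some subgroup $\breve T\cong(\ZZ/p^\infty)^r$, and
\item the restriction to $S$ of each class in $H^{2d}(B\Gamma)$ comes from $H^{2d,d}(\Bet S)$.
\end{enumerate}
Then $\Bet\Gamma$ is pure.
\end{lem}

\begin{proof}
Put $N=M(\Bet\Gamma)$ and $Q=M(\Bet S)$. The transfer splits each map $M(\Bet S_i)\to M(\Bet\Gamma_i)$. Therefore every map from a compact object to $N$ lifts to $Q$.

We claim that $N$ is Tate. Take a triangle $N'\to N\to N''$ with $N'$ Tate and $N''$ right orthogonal to all Tate motives. Let $u\colon E\to N''$ with $E$ compact. The composite $E\to N'[1]$ factors through a compact Tate motive $E_1$. Let $E_0$ be the fiber of $E\to E_1$. The restriction of $u$ to $E_0$ lifts to $N$, and hence to the Tate motive $Q$, so it is zero. Then $u$ factors through $E_1$, so $u=0$. Thus $N''=0$.

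The lifting property shows that $Q_a\to N_a$ and $Q_0/Q_a\to N_0/N_a$ are onto in homology. By Lemma \ref{L:filtered} the ring $H^{*,*}(N)$ injects into $H^{*,*}(Q)$. So $N$ is strict by (1) and Lemma \ref{L:pure}(a).

By (2) the map $H_*(B\breve T)\to H_*(N_0)$ is onto. Since $\Bet\breve T$ is pure, $H_*(N_0)$ is even and $H_{2d}(N_d)\to H_{2d}(N_0)$ is onto. An element of $H_{2d}(N_{d+1})$ lifts to $H_{2d}(Q_{d+1})$. By (3) and Lemma \ref{L:filtered}, its image in $H_{2d}(N_0)$ pairs to zero with all of $H^{2d}(B\Gamma)$. That image is therefore zero, and $N$ is pure.
\end{proof}

\begin{prop}\label{P:base}
Let $X$ be the $p$-completion of $U(n)$ or of $SU(p)$, or a connected $p$-compact group whose Weyl group has order prime to $p$. Then $BX^{\mot}$ is pure.
\end{prop}

\begin{proof}
In the three cases $BX\simeq B\Gamma^\wedge_p$, where $\Gamma$ is respectively $GL_n(\kappa)$, $SL_p(\kappa)$ or $\breve T\rtimes W$ \cite{FM,CE,AGMV}. Here $\breve T$ is the discrete maximal torus and $W$ is the Weyl group. The last group embeds in some $GL_N(\kappa)$ by inducing a faithful representation of $\breve T$. By Proposition \ref{P:discrete} it is enough to check the hypotheses of Lemma \ref{L:transfer}.

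For $\breve T\rtimes W$ take $S=\breve T$. All three conditions hold because $\Bet\breve T$ is pure and $p\nmid|W|$.

For the other two groups, exhaust $\kappa$ by finite fields containing $\mu_p$. A Sylow subgroup of $GL_n$ over such a field consists of monomial matrices, and it is a product of groups $\mu_{p^e}\wr C\wr\dots\wr C$. For $SL_p$ the union of the Sylow subgroups is $\breve T'\rtimes C$. So (1) follows from Lemmas \ref{L:wreath} and \ref{L:SL}.

The rings $H^*(B\Gamma)$ are polynomial on Chern classes of the Brauer lift of the standard representation, and they inject into the cohomology of the diagonal subgroup \cite{Qu,FM}. This gives (2). On $S$ the Brauer lift is a monomial representation whose entries are $p$-power roots of unity. The same matrices define a representation over $k$, and its motivic Chern classes give (3).
\end{proof}

\section{The exotic $p$-compact groups}\label{S:exotic}

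We use the following results on connected $p$-compact groups for $p$ odd. For the first three see \cite[Theorems 1.1, 1.2, 11.1 and 12.1]{AGMV}. For the last see \cite{Ag} and \cite{Mo}.

\begin{enumerate}
\item[(i)] A connected $p$-compact group is determined by its Weyl group $W$ acting on the $\ZZ_p$-lattice $L$ of a maximal torus. It is the product of the $p$-completion of a compact Lie group and of exotic simple groups. The exotic groups have polynomial cohomology $\ZZ_p[L]^W\otimes\FF$.

\item[(ii)] The exotic simple groups for which $p$ divides $|W|$ are the groups $X(m,s,n)$ with Weyl group $G(m,s,n)$, where $s\mid m\mid p-1$, $m\geq3$ and $n\geq p$, and four groups of rank $p-1$. The latter have
\[
(W,p)=(G_{12},3),\ (G_{29},5),\ (G_{31},5),\ (G_{34},7).
\]

\item[(iii)] In an exotic group every elementary abelian $p$-subgroup $V$ is conjugate into the maximal torus. Its centralizer is connected, with Weyl group the pointwise stabilizer $W_V$.

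\item[(iv)] In the four groups of rank $p-1$, the subgroups of order $p$ in $W$ are conjugate. Each fixes exactly one line in $L/p$, and the centralizer of that line is $SU(p)$.
\end{enumerate}

\begin{lem}\label{L:smaller}
Let $X$ be one of the groups in \textup{(ii)}, and let $(V,f)\in\mathbf A(X)$. Then $C_X(f)$ is a product of groups as in Proposition \ref{P:base} and of at most one group from \textup{(ii)}, which has smaller rank than $X$.
\end{lem}

\begin{proof}
By (iii) we may take $V\subset L/p$. For the four groups of rank $p-1$, either $p\nmid|W_V|$ or $C_X(f)=SU(p)$ by (iv).

For $X(m,s,n)$ we have $L/p=\FF^n$. Let $\chi_1,\dots,\chi_n\in V^\vee$ be the coordinate functions, and let $n_0<n$ be the number of them which vanish. Group the others according to their orbits under $\mu_m\subset\FF^\times$, obtaining blocks of sizes $n_1,\dots,n_j$. After conjugating by a diagonal matrix with entries in $\mu_m$, which normalizes $W$, we may assume the $\chi_i$ in each block are equal. Since $\mu_m$ acts freely on $V^\vee-0$, we get
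\[
W_V=G(m,s,n_0)\times\Sigma_{n_1}\times\dots\times\Sigma_{n_j}.
\]
By (i) and (iii) the centralizer is $X(m,s,n_0)\times U(n_1)\times\dots\times U(n_j)$. If $n_0<p$, the first factor has Weyl group of order prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exotic}]
The first sentence is Proposition \ref{P:formal}. By Lemma \ref{L:pure} the rest amounts to the purity of $BX^{\mot}$. Products of pure spaces are pure, so we may assume $X$ simple. By Proposition \ref{P:base} we may assume $X$ is listed in (ii). We argue by induction on the rank.

By Lemma \ref{L:smaller} and the inductive hypothesis, all the motives $N(f)=M(BC_X(f)^{\mot})$ are pure. By Proposition \ref{P:centralizer} their colimit is $N=M(BX^{\mot})$. So $N$ is Tate, and for each $a$ there is a first quadrant spectral sequence
\[
E^2_{i,t}=\operatorname{colim}_i\,H_t(N(f)_a)\Longrightarrow H_{i+t}(N_a).
\]
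By purity and Proposition \ref{P:formal}(c), the diagram $H_t(N(f)_a)$ is zero for $t<2a$, and it is the diagram $H_t(BC_X(f))$ for $t\geq2a$. By the statement following \eqref{E:DW}, the spectral sequence is concentrated in $i=0$. Hence $H_t(N_a)=0$ for $t<2a$, while for $t\geq2a$ the map $H_t(N_a)\to H_t(N_0)=H_t(BX)$ is an isomorphism. Since $H_*(BX)$ is even, $N$ is pure.
\end{proof}

\section{The solution of the realization problem}

The prime $p$ is again arbitrary.

\begin{proof}[Proof of Theorem \ref{T:main}]
Clearly (2) implies (1).

Assume (1). By the Beilinson--Lichtenbaum theorem \cite{Vo}, the map $H^{b,c}(Y)\to H^b_{\et}(Y)$ is an isomorphism for $c\geq b$. Thus $H^*_{\et}(Y)=\FF[x_1,\dots,x_r]$. This ring is the continuous cohomology of the $p$-profinite \'etale homotopy type of $Y$ \cite{Is}, which is therefore simply connected and of finite type. Such a $p$-profinite space is the completion of a space with the same mod $p$ cohomology \cite[\S3]{Lu}. This gives (3).

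Assume (3). The $p$-completion of the space is simply connected and has the same cohomology. By the Eilenberg--Moore spectral sequence it is the classifying space of a connected $p$-compact group $X$. By \cite{AGMV,AG2} we have
\[
BX\simeq BK^\wedge_p\times BX_1\times\dots\times BX_j,
\]
with $K$ a compact connected Lie group and the $X_i$ exotic. All the factors have cohomology in even degrees. For $p=2$ this forces $j=0$, since the only exotic simple $2$-compact group is $DI(4)$, and $H^{15}(BDI(4))\neq0$.

Let $G$ be the reductive group over $k$ with the root datum of $K$, and let $T$ be a maximal torus. Since $H^*(BK)$ is even, $p$ does not divide the torsion index of $G$; see \cite[\S1]{To2}. This means that some Chow class on $BT$ has degree prime to $p$ on the fibers of the flag bundle over $\Bet G$. By the projection formula $M(\Bet G)$ is a summand of $M(BT)$, so it is pure. Its \'etale cohomology is $H^*(BK)$ \cite{FM}.

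By Theorem \ref{T:exotic} the space
\[
Y=\Bet G\times BX_1^{\mot}\times\dots\times BX_j^{\mot}
\]
is pure, and $H^*_{\et}(Y)\cong H^*(BX)$. Lemma \ref{L:pure} now gives (2).
\end{proof}

\section{Loop spaces and Sullivan spheres}

\begin{prop}\label{P:koszul}
Let $Y$ be a pointed motivic space which is pure and $\Aff^1$-simply connected and which satisfies \eqref{E:poly}. Then
\[
M(\Omega Y)\cong\bigotimes_{i=1}^r\bigl(\FF\oplus\FF(d_i)[2d_i-1]\bigr).
\]
\end{prop}

\begin{proof}
The motive $A=M(\Omega Y)$ is a cocommutative bialgebra in $\DM$. So left $A$-modules have a tensor product with unit $\FF$. Since $Y$ is the bar construction of $\Omega Y$, we have $M(Y)=\FF\otimes_A\FF$. Thus $H^{*,*}(Y)$ is the bigraded endomorphism ring of the $A$-module $\FF$.

Let $K_i$ be the fiber of the $A$-linear map $x_i\colon\FF\to\FF(d_i)[2d_i]$, and put $K=K_1\otimes\dots\otimes K_r$. The class $x_i$ vanishes at the base point. So the underlying motive of $K$ is the tensor product in the statement. Its summand $\FF$ defines an $A$-linear map $u\colon A\to K$. We show that $u$ is an equivalence.

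The $x_i$ form a regular sequence. By induction on $j$ the motive $\FF\otimes_A(K_1\otimes\dots\otimes K_j)$ is connective and Tate, with cohomology $H^{*,*}(Y)/(x_1,\dots,x_j)$. Hence $\FF\otimes_Au\colon\FF\to\FF\otimes_AK$ is an isomorphism on cohomology. A connective Tate motive with no cohomology is zero by Lemma \ref{L:filtered}. So the cone $Z$ of $u$ satisfies $\FF\otimes_AZ=0$.

Let $\bar A$ be the fiber of $A\to\FF$. It is $1$-connective because $\Omega Y$ is connected. We have $Z\simeq\bar A\otimes_AZ$. So if $Z$ is $n$-connective, it is $(n+1)$-connective. As $Z$ is connective, it follows that $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:loop}]
We adapt the construction of \cite{Su,CE}. Let $T_L$ be the sheaf $\GG\otimes_\ZZ L$. Let $Y$ be the motivic localization of the pointed homotopy orbit space
\[
(BT_L)_{hW}/BW .
\]
By van Kampen's theorem on stalks, the fundamental sheaf of this quotient is $\GG\otimes L_W$. This is zero, since $L_W\cong L^W=0$. So $Y$ is $\Aff^1$-simply connected by Morel's connectivity theorem \cite[Theorem 6.38]{Mor}.

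The sheaf $T_L$ is the filtered colimit of the split tori $\GG\otimes L'$, where $L'$ runs over the finitely generated subgroups of $L$. Each $B(\GG\otimes L')$ is pure, and its Suslin homology is naturally the divided power algebra on $L'/p$. Hence $BT_L$ is pure, with Suslin homology the divided power algebra on $L/p$.

Since $p\nmid|W|$, the motive of $Y$ is the summand of $M(BT_L)$ given by the $W$-coinvariants. Thus $Y$ is pure, and its \'etale cohomology is $\FF[L/p]^W$. By the Chevalley--Shephard--Todd theorem this is a polynomial ring with the degrees $d_i$. So $Y$ satisfies \eqref{E:poly}. Finally $M(\Aff^d-0)=\FF\oplus\FF(d)[2d-1]$, and Proposition \ref{P:koszul} completes the proof.
\end{proof}

\end{document}
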